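\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{re}[teo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Threshold solutions for the energy-critical INLS with inverse-square potential:\\ degenerate and symmetry-breaking ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
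\maketitle

\begin{abstract}\noindent
We study the energy-critical equation $i\partial_tu+\Delta u-a|x|^{-2}u+|x|^{-b}|u|^\alpha u=0$ for all $d\ge3$, $0<b<2$ and $a>-\frac{(d-2)^2}4$. Its ground states optimize a Caffarelli--Kohn--Nirenberg inequality. They are degenerate at a critical value of $a$ and nonradial beyond it. We attach two special solutions $W^\pm$ to every ground state $W$ and classify the dynamics at the ground state energy. The proof uses neither uniqueness nor nondegeneracy of the ground states. We replace the modulation parameters by a low frequency projection of the solution; Campos, Farah and Murphy use such projections of the ground state.
\end{abstract}

\section{Introduction}

This paper concerns the focusing inhomogeneous nonlinear Schr\"odinger equation (INLS) with an inverse-square potential,
\begin{equation}\label{NLS}
\begin{cases} i\partial_tu-Hu+F(u)=0,\\ u|_{t=0}=u_0\in\dot H^1(\R^d),\end{cases}
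\qquad H=-\Delta+\frac a{|x|^2},\qquad F(u)=|x|^{-b}|u|^\alpha u.
\end{equation}
Throughout, $H$ is the Friedrichs extension and
\[
d\ge3,\qquad 0<b<2,\qquad a>-\tfrac{(d-2)^2}4,\qquad \alpha=\tfrac{4-2b}{d-2}.
\]
With this power, the scaling $u\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$ preserves both the equation and the \emph{energy}
\[
E(u)=\tfrac12\|u\|_a^2-\tfrac1{\alpha+2}G(u),\qquad \|u\|_a^2=\int|\nabla u|^2+\frac{a|u|^2}{|x|^2}\,dx,\qquad G(u)=\int\frac{|u|^{\alpha+2}}{|x|^b}\,dx.
\]
By Hardy's inequality, $\|\cdot\|_a$ is an equivalent norm on $\dot H^1$. We say that $u$ \emph{scatters} as $t\to\pm\infty$ if $e^{itH}u(t)$ converges in $\dot H^1$.

For equations of this type, the ground state energy is the level at which the scattering/blowup dichotomy of Kenig and Merle \cite{KM} ends. Duyckaerts and Merle \cite{DM} classified the radial solutions at this level for $a=b=0$ and $d\le5$. See \cite{LZ,CFR} for higher dimensions, and \cite{CW,MMYZZ} and their references for the recent removal of symmetry and finite mass assumptions. For $b=0$, Yang, Zeng and Zhang \cite{YZZ} considered $d=3$ and $-\frac14+\frac1{25}<a<0$. When $b=0$ and $a>0$ there is no ground state, and the question becomes one of scattering \cite{MSYZ}. For $a=0$, scattering below the threshold is known when $0<b<\min\{2,\frac d2\}$ (see \cite{GM,Park}). The threshold itself was treated by Liu, Yang and Zhang \cite{LYZ} for $3\le d\le5$ and $0<b<1-\frac12(d-4)^2$, and by Campos, Farah and Murphy \cite{CFM} for $(d,b)=(3,1)$. To our knowledge, no threshold result is available when $a$ and $b$ are both nonzero.

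In all of these classifications the ground state is unique and nondegenerate up to symmetries, and the modulation analysis is built on this fact. For \eqref{NLS} the situation is different. Let $\kappa>0$ give the sharp constant in the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}
\begin{equation}\label{CKN}
G(f)\le\kappa^{-\alpha}\|f\|_a^{\alpha+2}.
\end{equation}
The \emph{ground states} are the normalized optimizers
\[
\cW=\{W\in\dot H^1:\|W\|_a^2=G(W)=\kappa^2\}.
\]
They exist \cite{CaW}, solve $HW=F(W)$, and have energy $E_*=\frac{\alpha\kappa^2}{2(\alpha+2)}$. Their structure changes at the Felli--Schneider value
\[
a_{FS}=\frac{4(d-1)}{\alpha(\alpha+4)}-\frac{(d-2)^2}4>0,
\]
which equals $\frac5{12}$ for the $3d$ cubic equation. For $a\le a_{FS}$ the ground state is radial and unique up to phase and scaling \cite{DEL}. At $a=a_{FS}$ it is degenerate: the linearized operator has null directions that come from no symmetry \cite{FS,FP}. For $a>a_{FS}$ no ground state is radial \cite{FS}, and we know of no uniqueness or nondegeneracy result covering this range.

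Our results hold in all three regimes.

\begin{teo}[Existence of special solutions]\label{T1}
For each $W\in\cW$ there are forward-global solutions $W^\pm$ to \eqref{NLS} and $c>0$ such that
\[
E(W^\pm)=E_*,\qquad \|W^-(0)\|_a<\kappa<\|W^+(0)\|_a,\qquad \|W^\pm(t)-W\|_a\lesssim e^{-ct}\quad(t\ge0).
\]
Up to time translation, $W$, $W^+$ and $W^-$ are the only solutions that converge to $W$ in $\dot H^1$ as $t\to\infty$.

The solution $W^-$ is global and scatters as $t\to-\infty$. The solution $W^+$ either blows up in finite negative time or is unbounded in $\dot H^1$ as $t\to-\infty$. It blows up in finite negative time if $b\ge\frac4d$ or $a\le a_{FS}$.
\end{teo}

\begin{re}
The set $\cW$ is invariant under phase rotation, scaling, rotation and conjugation. Below, ``up to symmetries'' therefore only needs to refer to time translation and the time reversal $u(t)\mapsto\bar u(-t)$.
\end{re}

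\begin{teo}[Classification of threshold dynamics]\label{T2}
Let $u$ be the maximal solution to \eqref{NLS} with $E(u_0)=E_*$.
\begin{enumerate}
\item If $\|u_0\|_a<\kappa$, then $u$ is global. It either scatters in both time directions or equals $W^-$ up to symmetries, for some $W\in\cW$.
\item If $\|u_0\|_a=\kappa$, then $u$ is a stationary element of $\cW$.
\item Let $\|u_0\|_a>\kappa$, and suppose that $u$ is not equal up to symmetries to $W^+$ for any $W\in\cW$. Then in each time direction $u$ blows up in finite time or is unbounded in $\dot H^1$. If $b\ge\frac4d$ or $u_0$ is radial, then $u$ blows up in finite time in both directions.
\end{enumerate}
\end{teo}

\begin{re}
For $b\ge\frac4d$ this classifies all threshold data in $\dot H^1$, with no symmetry or decay assumption. For $b<\frac4d$ and nonradial data, we do not exclude unbounded growth in infinite time in (iii). The case $a=0$ removes the restrictions on $d$ and $b$ in \cite{LYZ,CFM}. As in \cite{CFM}, we call solutions \emph{constrained} if $\|u_0\|_a<\kappa$ and \emph{unconstrained} if $\|u_0\|_a>\kappa$.
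\end{re}

Our use of low frequency projections parallels that of \cite{CFM} for handling a singular ground state. There the equation is tested only against low frequency projections $P_{\le M}$ of the ground state and its scaling derivative. This costs a factor $M^2$, and coercivity survives if $M$ is large. In our setting $\cW$ is not known to be a manifold, and there is no explicit list of directions to test against. We instead test against all low frequencies at once, so that $P_{\le M}u$ itself plays the role of the modulation parameters. With $\delta(u)=|G(u)-\kappa^2|$, we prove
\[
\|\partial_tP_{\le M}u\|_a\lesssim M^2\delta(u),\qquad\text{and}\qquad\|u-W\|_a\lesssim\|P_{\le M}(u-W)\|_a\quad\text{near }W.
\]
The usual estimate $\operatorname{dist}(u,\cW)\lesssim\delta(u)$ depends on nondegeneracy, and we never use it. We use instead that the deficit in \eqref{CKN} is nonnegative and $O(\delta^2)$, which forces its derivatives to be $O(\delta)$. This is Glaeser's inequality \cite{Gl}. Banica \cite{Ba} used the same principle for variations of the phase. We apply it also to linear variations and to flows of vector fields.

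The overall scheme is that of \cite{KM,DM}. The local theory uses exotic Strichartz spaces with a small derivative, as in \cite{TV}, and compactness is obtained by splitting off one bubble, as in \cite{Bo}. The count of stable directions is an elementary case of the index theory of \cite{LinZeng}. For unconstrained solutions we control the exterior region by a scale-invariant local mass, an idea of \cite{MR} that was used in \cite{MMYZZ} for $a=b=0$. The use of the decay of $|x|^{-b}$ in place of radial symmetry comes from \cite{CF}.

Section~2 develops the local theory, which we need in the full range of parameters. Section~3 treats the ground states and the linearized flow, and Section~4 contains the modulation theory. Sections~5 and~6 prove convergence of constrained and unconstrained solutions. Section~7 constructs $W^\pm$ and proves the main theorems.

\section{Local Theory}

We write $\langle f,g\rangle=\Re\int f\bar g$, $p=\frac{2d}{d-2}$, and $\Gamma h(t)=\int_0^te^{-i(t-\tau)H}h(\tau)\,d\tau$. The operators $P_N$ and $P_{\le M}$ are the usual Littlewood--Paley projections, and $c,\theta$ are positive constants that may change from line to line. A \emph{solution} is a function $u\in C(I;\dot H^1)$ with $u=e^{-itH}u_0+i\Gamma F(u)$. Its maximal lifespan is $(T^-,T^+)$.

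\subsection{Linear and nonlinear estimates}

Set $[V]_\beta=\|V\|_{L^{d/\beta,\infty}}$ and $\alpha_0=\min\{\alpha,1\}$. The derivative $F'(f)$ is a real-linear multiplication operator of size $|x|^{-b}|f|^\alpha$. For $\|f\|_a,\|g\|_a\le A$, the H\"older and Hardy inequalities give
\begin{equation}\label{basic}
G(f)\lesssim_A\|f\|_{L^p}^\theta,\qquad [F'(f)]_2\lesssim G(f)^{\frac\alpha{\alpha+2}},\qquad [F'(f)-F'(g)]_2\lesssim_A\|f-g\|_{L^p}^{\alpha_0}.
\end{equation}
Recall that $\dot H^1\subset L^{p,2}$ and $\|Vf\|_{L^{p',2}}\lesssim[V]_2\|f\|_{L^{p,2}}$. Hence $E$ is $C^2$ on $\dot H^1$. By \eqref{basic}, $F'(f)$ belongs to the closure $\mathcal C$ of $C_c^\infty$ in $L^{d/2,\infty}$. Also, $F:\dot H^1\to\dot H^{-1}$ is weakly sequentially continuous.

We use the following theorem of Miao, Su and Zheng \cite[Section 1.2]{MSZ}. Let $\sigma$ be the positive part of $\frac{d-2}2-(a+\frac{(d-2)^2}4)^{1/2}$. Then $e^{-itH}=\Omega e^{it\Delta}\Omega^*$ for a unitary operator $\Omega$, and both $\Omega$ and $\Omega^*$ are bounded on $\dot W^{s,\rho}$ whenever
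\[
0\le s<2\qquad\text{and}\qquad\tfrac{\sigma+s}d<\tfrac1\rho<1-\tfrac\sigma d.
\]
Since $\sigma<\frac{d-2}2$, this includes $\dot H^1$, as well as all $\rho$ in a neighborhood of $[p',p]$ when $s$ is small. By real interpolation, the endpoint Strichartz estimate of \cite{KT}, in its Lorentz space form, transfers to $H$:
\begin{equation}\label{KT}
\|e^{-itH}f+\Gamma h\|_{L_t^\infty L_x^2\cap L_t^2L_x^{p,2}}\lesssim\|f\|_{L^2}+\|h\|_{L_t^2L_x^{p',2}}.
\end{equation}

\begin{lemma}\label{L2}
Let $I\ni0$ be compact and $V\in C(I;\mathcal C)$. The equation $i\partial_tz=Hz-Vz+h$ with $z(0)=f\in L^2$ has a unique solution in $C_tL^2\cap L_t^2L^{p,2}$, and it obeys the bound \eqref{KT} with a constant depending on $V$ and $I$. Solutions to \eqref{NLS} are unique.
\end{lemma}

\begin{proof}
Split $V$ into a part that is small in $L_t^\infty L^{d/2,\infty}$ and a bounded part, and iterate \eqref{KT} on short intervals. The difference $w$ of two solutions $u_1,u_2$ with the same data solves this equation with $f=h=0$ and $V=\int_0^1F'(u_2+\tau w)\,d\tau$. It lies in $L_t^2L^{p,2}$, and hence in $C_tL^2$ by \eqref{KT}. Thus $w=0$.
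\end{proof}

Fix a large $q=q(d,a,b)$ and define
\[
\gamma=1-\tfrac\alpha{2q},\qquad \tfrac dr=\tfrac d2-\gamma,\qquad s=\tfrac{4+\alpha}{2q},\qquad \tilde q=\tfrac{2q}{2+\alpha}.
\]
Thus $r$ is slightly smaller than $p$, and $s$ is small. Set
\[
\|f\|_{B^\rho}^2=\sum_NN^{2s}\|P_Nf\|_{L^{\rho,2}}^2,\qquad X(I)=L^q(I;B^r),\qquad Y(I)=L^{\tilde q}(I;B^{r'}).
\]
By interpolation, $\Omega$ and $\Omega^*$ are bounded on $B^r$ and $B^{r'}$. The free Strichartz, Bernstein and dispersive estimates therefore give
\begin{equation}\label{lin}
\|e^{-itH}f\|_{X(\R)}\lesssim\|f\|_a,\qquad \|e^{-itH}h\|_{B^r}\lesssim|t|^{-\gamma}\|h\|_{B^{r'}}.
\end{equation}
Since $1+\frac1q=\gamma+\frac1{\tilde q}$, the Hardy--Littlewood--Sobolev inequality gives $\|\Gamma h\|_X\lesssim\|h\|_Y$. The same bound holds with any other limits of integration.

\begin{lemma}\label{mult}
Let $D_yV=V(\cdot+y)-V$. If $\|f\|_a\le A$, then
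\begin{align}
[D_yF'(f)]_{2+4s}&\lesssim_A|y|^{4s},\label{diff}\\
\|F'(f)w\|_{B^{r'}}&\lesssim_AG(f)^\theta\|f\|_{B^r}^{\alpha/2}\|w\|_{B^r}.\label{NL0}
\end{align}
Consequently, if $\|u\|_a,\|v\|_a\le A$ on $I$, then
\begin{equation}\label{NL}
\|F(u)-F(v)\|_{Y(I)}\lesssim_A\sup_I\,(G(u)+G(v))^\theta\,(\|u\|_{X(I)}+\|v\|_{X(I)})^{\alpha/2}\|u-v\|_{X(I)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=F'(f)=|x|^{-b}\Psi(f)$, where $\Psi$ is homogeneous of degree $\alpha$. Estimate \eqref{diff} follows from H\"older's inequality and the bounds
\begin{gather*}
[D_y|x|^{-b}]_{b+4s}\lesssim|y|^{4s},\qquad |D_y\Psi(f)|\lesssim|D_yf|^{\alpha_0}(|f|+|f(\cdot+y)|)^{\alpha-\alpha_0},\\
[D_yf]_{\frac{d-2}2+\frac{4s}{\alpha_0}}\lesssim|y|^{\frac{4s}{\alpha_0}}\|\nabla f\|_{L^2}.
\end{gather*}
Sobolev embedding gives $[f]_{\frac{d-2}2-\frac2q}\lesssim\|f\|_{B^r}$, so that $[V]_{4\gamma-2}\lesssim\|f\|_{B^r}^\alpha$. Taking geometric means,
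\[
[V]_{2\gamma}\lesssim\|f\|_{B^r}^{\alpha/2}[V]_2^{1/2},\qquad [D_yV]_{2\gamma+2s}\lesssim_A\|f\|_{B^r}^{\alpha/2}|y|^{2s}.
\]
Let $w_K=P_Kw$. The H\"older and Bernstein inequalities now yield
\[
\|D_y(Vw_K)\|_{L^{r',2}}\lesssim_A\|f\|_{B^r}^{\alpha/2}(K|y|)^{2s}\|w_K\|_{L^{r,2}}.
\]
The kernel of $P_N$ has mean zero, so we obtain
\[
\|P_N(Vw_K)\|_{L^{r',2}}\lesssim_A\|f\|_{B^r}^{\alpha/2}\min\{[V]_2^{1/2},(K/N)^{2s}\}\|w_K\|_{L^{r,2}}.
\]
The minimum is $\lesssim_A[V]_2^{1/8}\min\{1,K/N\}^{3s/2}$. Schur's test and \eqref{basic} give \eqref{NL0}, and H\"older's inequality in time gives \eqref{NL}.
\end{proof}

\begin{lemma}\label{Lp}
Let $z=\int_\R e^{-i(t-\tau)H}h(\tau)\,d\tau$, with $\|z\|_a+\|h\|_{L^\infty\dot H^{-1}}\le A$ and $\|h\|_Y\le1$. Then $\|z\|_{L^p}\lesssim_A\|h\|_Y^\theta$.
\end{lemma}

\begin{proof}
The refined Sobolev inequality \cite{GMO} states that
\[
\|z\|_{L^p}\lesssim\|\nabla z\|_{L^2}^{2/p}\Bigl(\sup_NN^{-\frac{d-2}2}\|P_Nz\|_{L^\infty}\Bigr)^{1-2/p}.
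\]
By scaling, it suffices to estimate $\|P_1z\|_{L^\infty}$. The region $|t-\tau|<\eps$ contributes $O(\eps A)$. By \eqref{lin}, the remaining region contributes $O(\eps^{-1/q}\|h\|_Y)$. Now optimize in $\eps$.
\end{proof}

\subsection{The Cauchy problem}

\begin{prop}\label{LWP}
For each $A>0$ there is $\eta_0>0$ with the following properties.
\begin{enumerate}
\item If $0\in I$, $\|u_0\|_a\le A$ and $\|e^{-itH}u_0\|_{X(I)}\le\eta\le\eta_0$, then $u$ exists on $I$, with $\|u\|_{X(I)}\le2\eta$ and $\sup_I\|u\|_a\lesssim_A1$. Every solution conserves the energy and lies in $X$ locally in time.
\item A sequence of solutions bounded in $L^\infty\dot H^1\cap X(I)$ has a subsequence that converges weakly in $\dot H^1$, at each time, to a solution.
\item If $\|u\|_a\le A$ on $[0,T^+)$ and $\|u\|_{X([0,T^+))}<\infty$, then $T^+=\infty$, $G(u(t))\to0$, and $u$ scatters as $t\to\infty$.
\item If $\|u\|_a\le A$ and $G(u)\le\eta_0$ on $I$, then $\|u\|_{X(I)}\lesssim_A1$.
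\item Suppose $\|u\|_a,\|\tilde u\|_a\le A$ on $I\ni0$ and $\|\tilde u\|_{X(I)}\le A$. If $e=\tilde u-e^{-itH}u_0-i\Gamma F(\tilde u)$ obeys $\|e\|_{X(I)}\le\eta_0$, then $\|u-\tilde u\|_{X(I)}\lesssim_A\|e\|_{X(I)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i), (ii). By a \emph{weak solution} we mean a weakly continuous function in $L^\infty\dot H^1\cap X$ that satisfies Duhamel's formula. Weak solutions are unique by \eqref{NL}.

Let $\Pi=P_{\le M}$ and let $u_M$ solve
\begin{equation}\label{approx}
i\partial_tu_M=Hu_M-\Pi F(\Pi u_M),\qquad u_M(0)=u_0.
\end{equation}
The nonlinearity is Lipschitz on bounded subsets of $\dot H^1$, and $\frac12\|u_M\|_a^2-\frac1{\alpha+2}G(\Pi u_M)$ is conserved. With $z=u_M-e^{-itH}u_0$, this gives
\[
\|u_M\|_a^2\le A^2+CA^{\alpha+2}+CG(\Pi z).
\]
We run a continuity argument for $\|u_M\|_a$ and $\|u_M\|_X$ together. Estimate \eqref{NL} controls the second norm, and Lemma~\ref{Lp} shows that $G(\Pi z)\le1$ if $\eta_0$ is small. Thus $u_M$ obeys the bounds in (i), uniformly in $M$.

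Since $\partial_tu_M$ is bounded in $L^\infty\dot H^{-1}$, a subsequence converges weakly at each time to a weak solution $u$. By \eqref{NL} and the strong convergence of $\Pi$ to the identity,
\[
\|u_M-u\|_X\lesssim\|\Pi F(\Pi u_M)-F(u)\|_Y\lesssim_A\eta^{\alpha/2}\|u_M-u\|_X+o(1).
\]
Both differences therefore tend to zero. Lemma~\ref{Lp} gives $u_M(t)\to u(t)$ in $L^p$, and hence $E(u(t))\le E(u_0)$.

Now let $u$ be any weak solution, and let $J$ be an interval on which its $X$ norm is small. The construction applies on $J$ from every initial time in $J$. By uniqueness, $E(u)$ is constant on $J$. Lemma~\ref{Lp} shows that $u$ is continuous in $L^p$, so $\|u\|_a$ is continuous and $u\in C(J;\dot H^1)$. Thus weak solutions are solutions. Together with Lemma~\ref{L2} and the compactness argument above, this proves (i) and (ii). It also shows that $u_M(t)\to u(t)$ strongly in $\dot H^1$.

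(iii) If $T^+<\infty$, then $u$ extends to $[0,T^+]$ as a weak solution and can be continued, which is a contradiction. So $T^+=\infty$. By \eqref{lin}, $e^{itH}u(t)$ has a weak limit $u_+$, and
\[
u(t)=e^{-itH}u_+-i\int_t^\infty e^{-i(t-\tau)H}F(u)\,d\tau.
\]
The dispersive estimate and density give $e^{-itH}u_+\to0$ in $L^p$. By Lemma~\ref{Lp}, $G(u(t))\to0$, and so $\|u(t)\|_a^2\to2E(u)$. It remains to prove $2E(u)\le\|u_+\|_a^2$.

Fix a large $T$, and let $u_n$ be the solution on $[T,\infty)$ given by (i) with $u_n(n)=e^{-inH}u_+$. Then
\[
u_n(t)-u(t)=i\int_n^te^{-i(t-\tau)H}[F(u_n)-F(u)]\,d\tau+i\int_n^\infty e^{-i(t-\tau)H}F(u)\,d\tau.
\]
Hence $u_n\to u$ in $X([T,\infty))$, and $u_n(T)\to u(T)$ in $L^p$. It follows that $E(u)\le\liminf E(u_n)=\frac12\|u_+\|_a^2$.

(iv) On compact subintervals we have $\|u\|_X\lesssim_A1+\eta_0^\theta\|u\|_X^{1+\alpha/2}$. A continuity argument concludes.

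(v) We have $u-\tilde u=-e+i\Gamma[F(u)-F(\tilde u)]$. Divide $I$ into $O_A(1)$ intervals on which $\|\tilde u\|_X$ is small. Apply \eqref{NL} and a continuity argument on each of them in turn.
\end{proof}

By (i), the lifespan and the local $X$ norm are uniform for data near a compact subset of $\dot H^1$.

\section{Spectral Analysis}

\subsection{The ground states}

\begin{lemma}\label{conc}
Let $f_n$ be bounded in $\dot H^1$, with $\inf G(f_n)>0$. After rescaling and passing to a subsequence, $f_n=f+g_n$ with $f\ne0$, $g_n\rightharpoonup0$, and
\[
\|f_n\|_a^2=\|f\|_a^2+\|g_n\|_a^2+o(1),\qquad G(f_n)=G(f)+G(g_n)+o(1).
\]
If $\|f_n\|_a^2$ and $G(f_n)$ both tend to $\kappa^2$, then $g_n\to0$ and $f\in\cW$.
\end{lemma}

\begin{proof}
Let $G_k$ be the part of $G$ that comes from $2^k<|x|<2^{k+1}$. Sobolev embedding on each annulus and Hardy's inequality give $G(f_n)\lesssim\|f_n\|_a^2\sup_kG_k(f_n)^{\frac\alpha{\alpha+2}}$. We may therefore rescale so that $G_0(f_n)\gtrsim1$. Since $\alpha+2<p$, Rellich's theorem gives a nonzero weak limit. The decoupling of $G$ is the Brezis--Lieb lemma.

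In the last case, \eqref{CKN} gives $\kappa^{\alpha+2}\le\|f\|_a^{\alpha+2}+\|g_n\|_a^{\alpha+2}+o(1)$, while $\kappa^2=\|f\|_a^2+\|g_n\|_a^2+o(1)$. This forces $g_n\to0$.
\end{proof}

Define the virial functional, the gap and the deficit by
\[
K(f)=\|f\|_a^2-G(f),\qquad\delta(f)=|G(f)-\kappa^2|,\qquad\cD(f)=\|f\|_a^2-\kappa^2\bigl(G(f)/\kappa^2\bigr)^{\frac2{\alpha+2}}.
\]
Inequality \eqref{CKN} says that $\cD\ge0$. The condition $E(f)\le E_*$ reads
\begin{equation}\label{Ecut}
\|f\|_a^2\le\kappa^2+\tfrac2{\alpha+2}(G(f)-\kappa^2).
\end{equation}
Under this condition, $\|f\|_a-\kappa$ and $G(f)-\kappa^2$ have the same sign. Thus $\{E\le E_*\}$ is the disjoint union of $\cW$ and the two sets
\[
\cK^\pm=\{f:E(f)\le E_*,\ \pm(\|f\|_a-\kappa)>0\}.
\]
Ground states are stationary, so $\cK^\pm$ are invariant under the flow. From \eqref{CKN} and \eqref{Ecut} we read off
\begin{equation}\label{Ksign}
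K\lesssim-\delta\ \text{ on }\cK^+,\qquad K\gtrsim\|f\|_a^2\,\delta\ \text{ on }\cK^-,\qquad E\sim\|f\|_a^2\ \text{ if }\|f\|_a\le\kappa.
\end{equation}
The right side of \eqref{Ecut} is the tangent line, at $G=\kappa^2$, to the function of $G$ that is subtracted in $\cD$. Hence
\begin{equation}\label{def}
0\le\cD(f)\lesssim\delta(f)^2\qquad\text{whenever }E(f)\le E_*.
\end{equation}

\subsection{The linearized flow}

Fix $W\in\cW$ and let $L=H-F'(W)$. Then $LW=-\alpha HW$. Since $W$ minimizes $\cD$,
\begin{equation}\label{hess}
\tfrac12\cD''(W)[z,z]=\langle Lz,z\rangle+\alpha\kappa^{-2}\langle HW,z\rangle^2\ge0.
\end{equation}
This is the only coercivity property of $L$ that we use. By Lemma~\ref{L2}, the equation $i\partial_tz=Lz$ generates a strongly continuous real-linear group $S(t)$ on $L^2$.

\begin{prop}\label{spec}
There are $e_0>0$ and an $S(t)$-invariant splitting $L^2=\cZ_-\oplus\cZ_0$ into closed real subspaces with the following properties: $\dim\cZ_-\le1$, $S(t)=e^{-e_0t}$ on $\cZ_-$, and $\|S(-n)|_{\cZ_0}\|\lesssim_\eps e^{\eps n}$ for all $\eps>0$ and $n\in\mathbb N$.
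\end{prop}

\begin{proof}
We first show that
\[
S(1)-e^{-iH}=i\int_0^1e^{-i(1-\tau)H}F'(W)S(\tau)\,d\tau
\]
is compact. By \eqref{KT}, we may replace the factor $F'(W)$ by some $V\in C_c^\infty$. By duality, it then suffices to show that $f\mapsto Ve^{-itH}f$ is compact from $L^2$ to $L^2([0,1]\times\R^d)$. On the spectral subspace $\{H\le N\}$ this follows from Rellich's theorem. On its complement the norm is $O(N^{-1/8})$, by the smoothing estimate \cite[Theorem 1]{BPST}
\[
\||x|^{-3/4}H^{1/8}e^{-itH}f\|_{L^2_{t,x}}\lesssim\|f\|_{L^2}.
\]

The operator $S(1)$ is invertible and $e^{-iH}$ is unitary. By the analytic Fredholm theorem, the spectrum of the complexification of $S(1)$ in the open unit disc consists of isolated eigenvalues of finite algebraic multiplicity. Let $\cZ$ be the real spectral subspace for $\{|\zeta|\le\rho\}$, where $\rho<1$. It suffices to prove that $\dim\cZ\le1$ for every such $\rho$, since the bound on $\cZ_0$ then follows from the spectral radius formula. (If there is no eigenvalue, take $\cZ_-=\{0\}$ and $e_0=1$.)

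On $\cZ$ we have $S(t)=e^{tB}$, where the matrix $B$ has its spectrum in the open left half-plane. For almost every $t$, $S(t)$ maps a given basis of $\cZ$ into $L^{p,2}$, so $\cZ\subset L^{p,2}$. For $z\in\cZ$ we then have $Hz=iBz+F'(W)z\in H^{-1}$, and so $z\in H^1$. Along an orbit in $\cZ$,
\[
\tfrac d{dt}\langle Lz,z\rangle=2\langle iBz,Bz\rangle=0.
\]
Since orbits decay, $\langle Lz,z\rangle=0$ on $\cZ$.

If $\dim\cZ\ge2$, choose $z\in\cZ\setminus\{0\}$ with $\langle HW,z\rangle=0$. Then $z$ is a null vector of the nonnegative form \eqref{hess}, so $Lz=0$. This gives $Bz=0$, a contradiction.
\end{proof}

\begin{prop}\label{uniq}
Up to time translation, at most two solutions other than $W$ converge exponentially to $W$ in $\dot H^1$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $w=u_1-u_2$, where both solutions converge exponentially to $W$. We allow $u_2=W$. The derivative $\partial_tw$ decays exponentially in $\dot H^{-1}$, so $w(t)=-\int_t^\infty\partial_tw$ does too. By interpolation, $w$ decays exponentially in $L^2$.

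By \eqref{basic}, $i\partial_tw=Lw+Vw$ with $[V(t)]_2\lesssim e^{-ct}$. Lemma~\ref{L2} gives, for large $t$,
\begin{equation}\label{step}
\sup_{0\le\tau\le1}\|w(t+\tau)-S(\tau)w(t)\|_{L^2}\lesssim e^{-ct}\|w(t)\|_{L^2}.
\end{equation}
Put $h_n=w(n+1)-S(1)w(n)$, and suppose that $\|w(n)\|_{L^2}\lesssim e^{-\beta n}$ with $\beta>0$. Then $h_n=O(e^{-(\beta+c)n})$. The $\cZ_0$-component of $w(n)$ equals that of $-\sum_{k\ge n}S(n-k-1)h_k$, and is therefore $O(e^{-(\beta+c)n})$. The $\cZ_-$-component solves a scalar recursion. It is $O(e^{-(\beta+c)n})$ if $\beta+c<e_0$, and it has the form $e^{-e_0n}(y+o(1))$ if $\beta+c>e_0$. After finitely many such improvements of $\beta$, we find that
\[
y(w)=\lim_{n\to\infty}e^{e_0n}w(n)\in\cZ_-
\]
exists.

Suppose that $y(w)=0$. Since $\|S(-k)\|\lesssim e^{e_0k}$, we have $w(n)=-\sum_{k\ge n}S(n-k-1)h_k$. Thus $m_n=\sup_{k\ge n}e^{e_0k}\|w(k)\|_{L^2}$ satisfies $m_n\lesssim e^{-cn}m_n$, and $w=0$.

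We conclude that $u\mapsto y(u-W)$ is injective. By \eqref{step}, translating time by $\tau$ multiplies $y$ by $e^{-e_0\tau}$. As $\dim\cZ_-\le1$, the result follows.
\end{proof}

\section{Modulation Theory}

We will use Glaeser's inequality in the following form. If $h\ge0$ and $|h''|\le C_1$ on $[-\tau,\tau]$, then Taylor's formula gives
\begin{equation}\label{Gl}
|h'(0)|\le\tau^{-1}h(0)+C_1\tau.
\end{equation}

\subsection{The low frequency part of the solution}

\begin{prop}[Modulation I]\label{mod1}
If $E(f)\le E_*$, then $\|Hf-F(f)\|_{\dot H^{-1}}\lesssim\delta(f)$. Consequently, every solution with $E(u)\le E_*$ satisfies
\[
\|\partial_tP_{\le M}u\|_a\lesssim M^2\delta(u)\qquad\text{for all }M.
\]
\end{prop}

\begin{proof}
If $\delta(f)\ge\kappa^2/2$, then \eqref{Ecut} gives
\[
\|Hf-F(f)\|_{\dot H^{-1}}\lesssim\|f\|_a+G(f)^{\frac{\alpha+1}{\alpha+2}}\lesssim\delta(f).
\]
Otherwise $\|f\|_a\sim G(f)\sim1$, and $\cD''$ is bounded on a ball of fixed radius around $f$. Apply \eqref{Gl} along lines through $f$, with $\tau=c\delta(f)$. By \eqref{def}, we get $\|\cD'(f)\|_{\dot H^{-1}}\lesssim\delta(f)$. (If $\delta(f)=0$, then $f\in\cW$ and there is nothing to prove.) Finally,
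\[
\tfrac12\cD'(f)=Hf-\bigl(G(f)/\kappa^2\bigr)^{-\frac\alpha{\alpha+2}}F(f)=Hf-F(f)+O(\delta(f)).
\]
The second claim follows from the equation and Bernstein's inequality.
\end{proof}

\begin{prop}[Modulation II]\label{mod2}
For each $W\in\cW$ there are $M$ and $\eps_0>0$ such that, if $E(W+v)\le E_*$ and $\|v\|_a\le\eps_0$, then
\[
\delta(W+v)^2\lesssim\|v\|_a^2\lesssim\int|x|^{-b}|W|^\alpha|v|^2\,dx\lesssim\|P_{\le M}v\|_a^2.
\]
\end{prop}

\begin{proof}
The first bound is clear. Let $V=|x|^{-b}|W|^\alpha$. Since $E'(W)=0$,
\[
0\ge E(W+v)-E(W)\ge\tfrac12\|v\|_a^2-C\int V|v|^2-C\|v\|_a^{\alpha+2},
\]
which gives the second bound. Write $V$ as the sum of a function that is small in $L^{d/2,\infty}$ and a bounded function. As $\|P_{>M}v\|_{L^2}\lesssim M^{-1}\|v\|_a$, we obtain
\[
\int V|v|^2\lesssim\|P_{\le M}v\|_a^2+o_M(1)\|v\|_a^2.
\]
For large $M$, the last term is absorbed using the second bound.
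\end{proof}

\begin{cor}\label{conv}
Let $u$ be forward-global with $E(u)\le E_*$. Suppose that $\int_t^\infty\delta(u)\lesssim\delta(u(t))$ for $t\ge0$, and that $u(t_n)\to W\in\cW$ for some $t_n\to\infty$. Then $E(u)=E_*$ and $\|u(t)-W\|_a\lesssim e^{-ct}$.
\end{cor}

\begin{proof}
Gronwall's inequality gives $\int_t^\infty\delta(u)\lesssim e^{-ct}$. Integrating Proposition~\ref{mod1} from $t$ to $t_n$, we get $\|P_{\le M}(u(t)-W)\|_a\lesssim M^2e^{-ct}$. By Proposition~\ref{mod2}, $\|u(t)-W\|_a\le\eps_0$ implies $\|u(t)-W\|_a\lesssim e^{-ct}$. A continuity argument starting from a large $t_n$ completes the proof.
\end{proof}

\subsection{The modulated virial estimate}

Fix a radial $\phi\in C_c^\infty$ with $\phi\ge0$ and $D^2\phi\le2I$, such that $\phi=|x|^2$ for $|x|\le1$ and $\phi=0$ for $|x|\ge C_0$. Note that $|\nabla\phi|^2\lesssim\phi$. With $\phi_R=R^2\phi(\cdot/R)$, set
\begin{gather*}
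\cV_R(f)=\int\phi_R|f|^2,\qquad\cM_R(f)=2\Im\int\bar f\,\nabla f\cdot\nabla\phi_R,\\
\omega_R(f)=\int_{|x|>R}|\nabla f|^2+|x|^{-2}|f|^2+|x|^{-b}|f|^{\alpha+2}.
\end{gather*}

Let $\xi$ be a smooth vector field that is a multiple of $x$ near the origin and near infinity, and let $\Phi_\tau$ be its flow. The group $\cT_\tau f=(\det D\Phi_\tau)^{1/2}f\circ\Phi_\tau$ is unitary on $L^2$, with generator $\Lambda=\xi\cdot\nabla+\frac12\nabla\cdot\xi$. The change of variables $y=\Phi_\tau(x)$ moves all dependence on $\tau$ into the coefficients. Hence $\|\cT_\tau f\|_a^2$ and $G(\cT_\tau f)$ are smooth in $\tau$ for every $f\in\dot H^1$. One computes
\begin{equation}\label{dE}
\begin{split}
4\tfrac d{d\tau}E(\cT_\tau f)\big|_{\tau=0}=\int&\ 4\,\partial_j\xi_k\Re(\partial_j\bar f\partial_kf)+\Bigl(4a\frac{x\cdot\xi}{|x|^4}-\Delta\nabla\cdot\xi\Bigr)|f|^2\\
&-\frac{2\alpha\nabla\cdot\xi+4b|x|^{-2}x\cdot\xi}{\alpha+2}\,|x|^{-b}|f|^{\alpha+2}\,dx.
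\end{split}
\end{equation}
For $\xi=2x$ this equals $8K(f)$. We denote by $\cE_R(f)$ its value for $\xi=\nabla\phi_R-2x$.

\begin{lemma}\label{vir}
Every solution satisfies $\frac d{dt}\cV_R(u)=\cM_R(u)$ and $\frac d{dt}\cM_R(u)=8K(u)+\cE_R(u)$.
\end{lemma}

\begin{proof}
The first identity follows by pairing the equation with $i\phi_Ru$. For the second, take $\xi=\nabla\phi_R$ and consider the solution $v=u_M$ of \eqref{approx}. Differentiating in time,
\[
\tfrac d{dt}\,\tau^{-1}\Im\int\bar v\,(\cT_\tau-\cT_{-\tau})v=2\tau^{-1}\langle Hv-\Pi F(\Pi v),(\cT_\tau-\cT_{-\tau})v\rangle.
\]
The form $Q_\tau(f,g)=\langle H\cT_\tau f,\cT_\tau g\rangle$ is smooth in $\tau$ in operator norm, and the term containing $H$ equals $2\tau^{-1}(Q_0-Q_{-\tau})(\cT_\tau v,v)$. Letting $\tau\to0$, we obtain
\[
\tfrac d{dt}\cM_R(v)=\tfrac d{d\tau}\Bigl(2\|\cT_\tau v\|_a^2-\tfrac4{\alpha+2}G(\cT_\tau\Pi v)\Bigr)\Big|_{\tau=0}-4\langle F(\Pi v),[\Pi,\Lambda]v\rangle.
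\]
By Friedrichs' lemma, $[\Pi,\Lambda]$ is uniformly bounded on $\dot H^1$ and tends strongly to zero. Since $u_M(t)\to u(t)$ boundedly in $\dot H^1$, we may integrate in time and let $M\to\infty$.
\end{proof}

\begin{prop}[Modulated virial]\label{modvir}
Let $E(f)\le E_*$.
\begin{enumerate}
\item For real $\psi\in C_c^\infty$, we have $|\Im\int\bar f\,\nabla f\cdot\nabla\psi|\lesssim\delta(f)\|f\nabla\psi\|_{L^2}$. In particular,
\[
|\cM_R(f)|\lesssim\delta(f)\cV_R(f)^{1/2}\lesssim R^2\delta(f)\|f\|_a.
\]
\item If $\delta(f)\le\kappa^2$, then $|\cE_R(f)|\lesssim\delta(f)\,\omega_R(f)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is the argument of \cite{Ba}. The quadratic polynomial $\tau\mapsto\cD(e^{i\tau\psi}f)$ is nonnegative, so its discriminant is nonpositive. Now use \eqref{def}.

(ii) By scaling, take $R=1$. Write $\delta=\delta(f)$ and $\omega=\omega_1(f)\lesssim1$. Since $|\cE_1(f)|\lesssim\omega$, we may assume that $\delta\le c\,\omega^{1/2}$ with $c$ small. In particular $G(f)\sim1$.

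The field $\xi=\nabla\phi-2x$ vanishes on the unit ball and equals $-2x$ for $|x|\ge C_0$. Hence, for $|\tau|\le1$, the first two $\tau$-derivatives of $\|\cT_\tau f\|_a^2$ and $G(\cT_\tau f)$ are $O(\omega)$, and $G(\cT_\tau f)\sim1$. Thus $h(\tau)=\cD(\cT_\tau f)\ge0$ satisfies $|h''|\lesssim\omega$ and $h(0)\lesssim\delta^2$. Applying \eqref{Gl} with $\tau=\delta\omega^{-1/2}$ gives $|h'(0)|\lesssim\delta\omega^{1/2}$. (If $\delta=0$, then $h'(0)=0$.) Finally, the formula for $\cD'$ shows that $\cE_1(f)=2h'(0)+O(\delta\omega)$.
\end{proof}

\section{Convergence of nonscattering, constrained solutions}

Solutions in $\cK^-$ are bounded by $\kappa$. We take $\eta_0<\kappa^2$ from Proposition~\ref{LWP} with $A=\kappa$. Parts (iii) and (v) of that proposition and Lemma~\ref{Lp} give the following stability property.

\smallskip\noindent(S) \emph{Let $u_n$ and $U$ be solutions in $\cK^-$, with $u_n(0)\to U(0)$ and $\|U\|_{X(I)}<\infty$ for an interval $I\ni0$. Then $u_n$ exists on $I$ for large $n$, and $u_n\to U$ in $X(I)\cap L^\infty(I;L^p)$.}\smallskip

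Let $E_c$ be the supremum of those $e\le E_*$ for which the solutions in $\cK^-$ with energy at most $e$ obey a uniform bound in $X$. By \eqref{Ksign} and Proposition~\ref{LWP}(iv), $E_c>0$.

\begin{lemma}\label{PS}
Let $u_n$ be solutions in $\cK^-$ on intervals $I_n\ni0$. Suppose that $\limsup E(u_n)\le E_c$, $\|u_n\|_{X(I_n)}\to\infty$ and $\inf G(u_n(0))>0$. Then a subsequence of $u_n(0)$ converges in $\dot H^1$ after rescaling.
\end{lemma}

\begin{proof}
Write $u_n(0)=f+g_n$ as in Lemma~\ref{conc}, and suppose that $\|g_n\|_a\gtrsim1$ along a subsequence. By the decoupling and \eqref{Ksign}, for large $n$ both $f$ and $g_n$ lie in $\cK^-$ and have energy at most $E_c-c$. The corresponding solutions $U$ and $w_n$ are therefore global and bounded in $X(\R)$. By Proposition~\ref{LWP}(ii) and uniqueness, $w_n(t)\rightharpoonup0$ for every $t$. We have
\[
F(U+w_n)-F(U)-F(w_n)=V_nU,\qquad V_n=\int_0^1[F'(w_n+\tau U)-F'(\tau U)]\,d\tau.
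\]

We claim that $V_nU\to0$ in $Y(\R)$. By \eqref{NL0}, multiplication by $V_n$ is uniformly bounded from $X$ to $Y$. By density, it suffices to consider $V_n1_J(t)\psi(x)$, with $J$ a bounded interval and $\psi\in C_c^\infty$. For each $t$, the sequence $V_n(t)$ is bounded in $L^{d/2,\infty}$ and tends to zero locally in measure. Since $r'<d/(2+4s)$, it follows that $V_n(t)\psi\to0$ in $L^{r',2}$. By \eqref{diff}, we also have $\|P_N(V_n(t)\psi)\|_{L^{r',2}}\lesssim\min\{1,N^{-4s}\}$. Dominated convergence in $N$ and $t$ proves the claim.

Proposition~\ref{LWP}(v), with $\tilde u=U+w_n$, now shows that $\|u_n\|_{X(I_n)}$ is bounded. This is a contradiction.
\end{proof}

For $f\neq0$, define the scale $\lambda(f)>0$ by $\|e^{\lambda^2\Delta}\nabla f\|_{L^2}=\frac12\|\nabla f\|_{L^2}$. It is continuous in $f$ and covariant under scaling. For a solution $u$ we write $\lambda(t)=\lambda(u(t))$.

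\begin{lemma}\label{cpt}
Let $u$ be a solution in $\cK^-$ with $E(u)\le E_c$ and $\|u\|_{X([0,T^+))}=\infty$. Then the set $\{\lambda(t)^{\frac{d-2}2}u(t,\lambda(t)\,\cdot):0\le t<T^+\}$ is precompact in $\dot H^1\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{PS}, it suffices to prove that $\inf_{t\ge0}G(u(t))>0$. Suppose that $G(u(t_n))\to0$, so that $t_n\to T^+$. By Proposition~\ref{LWP}(iv), for large $n$ there is a last time $s_n<t_n$ with $G(u(s_n))=\eta_0$. By Lemma~\ref{PS}, along a subsequence, rescalings $u_n$ of $u(s_n+\cdot)$ have data converging to the data of a nonzero solution $U$ in $\cK^-$.

Let $T<T^+(U)$. By (S), $G(u_n)\to G(U)>0$ uniformly on $[0,T]$. Hence the rescaled time corresponding to $t_n$ eventually exceeds $T$, and $G(U)\le\eta_0$ on $[0,T]$. By Proposition~\ref{LWP}(iii) and (iv), $U$ is forward-global with finite forward $X$ norm. By (S), the same is true of $u$, a contradiction.
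\end{proof}

\begin{lemma}\label{rigid}
Under the hypotheses of Lemma~\ref{cpt}, we have $T^+=\infty$ and $E(u)=E_*$, and $u$ converges exponentially to a ground state. Moreover, $\cM_R(u_0)<0$ for all large $R$.
\end{lemma}

\begin{proof}
Write $\delta(t)=\delta(u(t))$. By compactness, for each $\eps>0$ there is $C_\eps$ such that $\omega_R(u(t))\le\eps^2$ for $R\ge C_\eps\lambda(t)$. By \eqref{Ksign}, Lemma~\ref{vir} and Proposition~\ref{modvir}, there is $C_1$ such that
\begin{equation}\label{mono}
\tfrac d{dt}\cM_R(u)\ge c\,\delta\quad\text{and}\quad|\cM_R(u)|\lesssim R^2\delta\qquad\text{for }R\ge C_1\lambda(t).
\end{equation}
Since $\delta\le\kappa^2$, this implies
\begin{equation}\label{intdelta}
\int_0^T\delta\,dt\lesssim\sup_{[0,T]}\lambda^2.
\end{equation}
Let $\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ on the unit ball, and put $m_R(t)=\int\chi(x/R)|u(t)|^2$. By Proposition~\ref{modvir}(i),
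\begin{equation}\label{mass}
|m_R'(t)|\lesssim\delta(t)\,\omega_R(u(t))^{1/2}.
\end{equation}

We first show that $\lambda$ is bounded above. If not, choose $T_n$ with $\lambda_n:=\lambda(T_n)=\sup_{[0,T_n]}\lambda\to\infty$, and let $R_n=C_\eps\lambda_n$. We may take $C_\eps$ as large as we like. By compactness, $m_{R_n}(T_n)\ge c\lambda_n^2$ with $c$ independent of $\eps$. Hardy's inequality and dominated convergence give $m_R(0)=o(R^2)$. By \eqref{intdelta} and \eqref{mass},
\[
c\lambda_n^2\le o(\lambda_n^2)+C\eps\lambda_n^2,
\]
which is false for small $\eps$. Thus $\lambda$ is bounded, and $\int_0^{T^+}\delta<\infty$.

Next we show that $\lambda$ is bounded below. If $\lambda(t_n)\to0$, then $u(t_n)\rightharpoonup0$, and so $m_R(t_n)\to0$ for each $R$. By \eqref{mass},
\[
m_R(0)\lesssim\sup_t\omega_R(u(t))^{1/2}\int_0^{T^+}\delta\,dt\longrightarrow0\qquad\text{as }R\to\infty.
\]
This gives $u_0=0$, a contradiction.

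The orbit of $u$ is therefore precompact in $\dot H^1$, and $T^+=\infty$. Choose $t_n\to\infty$ with $\delta(t_n)\to0$ and $u(t_n)\to W$. Then $W\in\cW$. For any fixed large $R$, integrating \eqref{mono} over $[t,t_n]$ yields
\[
0<c\int_t^\infty\delta\le-\cM_R(u(t))\lesssim R^2\delta(t).
\]
Corollary~\ref{conv} completes the proof.
\end{proof}

\begin{prop}[Convergence of nonscattering, constrained solutions]\label{sub}
Every solution in $\cK^-$ is global. If it does not scatter forward in time, then it has energy $E_*$, converges exponentially to a ground state as $t\to\infty$, and scatters backward in time.
\end{prop}

\begin{proof}
Suppose that $E_c<E_*$. Choose solutions $u_n$ in $\cK^-$ with $E(u_n)\le E_c+\frac1n$ whose $X$ norms diverge. By Proposition~\ref{LWP}(iv), we may translate time so that $G(u_n(0))\ge\eta_0$. By Lemma~\ref{PS}, we may assume that $u_n(0)\to f\in\cK^-$, with $E(f)\le E_c$. By (S), the solution with data $f$ has infinite $X$ norm in at least one time direction. Lemma~\ref{rigid} then gives $E(f)=E_*$, a contradiction.

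Thus $E_c=E_*$, and Lemma~\ref{rigid} applies to every solution in $\cK^-$ with infinite forward $X$ norm. The norm cannot be infinite in both directions, because time reversal changes the sign of $\cM_R(u_0)$. Now apply Proposition~\ref{LWP}(iii).
\end{proof}

\section{Convergence of unconstrained solutions}

\begin{prop}\label{super}
Let $u$ be a forward-global solution in $\cK^+$. Assume that $b\ge\frac4d$, or that $u$ is radial, or that $\sup_{t\ge0}\|u(t)\|_a<\infty$. Then $E(u)=E_*$, and $u$ converges exponentially to a ground state. Moreover, $\cM_R(u_0)>0$ for all large $R$.
\end{prop}

\begin{proof}
Define
\[
\mu_R(f)=\sup_{\rho\ge R}\rho^{-4}\cV_\rho(f).
\]
By Hardy's inequality, $\mu_R^{1/2}$ is a continuous seminorm on $\dot H^1$, and $\mu_R(f)\to0$ as $R\to\infty$.

\smallskip\noindent\textbf{Step 1.} We claim that there is $\eps_1\in(0,1)$ such that, for $f=u(t)$ and any $R$,
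\begin{equation}\label{concave}
\mu_R(f)\le\eps_1\quad\Longrightarrow\quad8K(f)+\cE_R(f)\le-c\,\delta(f).
\end{equation}
By scaling, take $R=1$.

Suppose that $f_n\in\cK^+$ satisfy $\delta(f_n)\to0$ and $\mu_1(f_n)\to0$. By Lemma~\ref{conc}, along a subsequence $f_n=\lambda_n^{-\frac{d-2}2}W(\cdot/\lambda_n)+o(1)$ with $W\in\cW$. Then $\mu_{1/\lambda_n}(W)\to0$, which forces $\lambda_n\to0$ and hence $\omega_1(f_n)\to0$. It follows that $\omega_1(f)$ is as small as we wish whenever $\delta(f)\le\delta_1$ and $\mu_1(f)\le\eps_1$, provided $\delta_1$ and $\eps_1$ are small. We arrange in particular that $\omega_1(f)\le\kappa^2/2$. For $\delta(f)\le\delta_1$, the claim then follows from \eqref{Ksign} and Proposition~\ref{modvir}(ii).

Now let $\delta(f)\ge\delta_1$. In \eqref{dE}, the gradient term is pointwise nonpositive. On $|x|>C_0$, the quadratic terms add up to
\[
-8\int_{|x|>C_0}|\nabla f|^2+a|x|^{-2}|f|^2,
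\]
which is nonpositive because Hardy's inequality holds outside a ball with the same constant. Hence
\[
\cE_1(f)\le C\mu_1(f)+C\int_{|x|>1}|x|^{-b}|f|^{\alpha+2}.
\]
Let $g_k(x)=2^{k\frac{d-2}2}f(2^kx)$ on the annulus $\frac12<|x|<1$, for $k\ge1$. Then $\|g_k\|_{L^2}^2\lesssim\mu_1(f)$ and $\sum_k\|g_k\|_{H^1}^2\lesssim\|f\|_a^2$. The Gagliardo--Nirenberg inequality gives
\[
\int|g_k|^{\alpha+2}\lesssim\|g_k\|_{L^2}^{\alpha+2-\beta}\|g_k\|_{H^1}^\beta,\qquad\beta=\max\{2,\tfrac{d\alpha}2\}<\alpha+2.
\]
Here $\beta=2$ if $b\ge\frac4d$. For radial $f$ we may also take $\beta=2$, by the one-dimensional inequality and $\alpha<4$. Summing in $k$, under each of our three assumptions we obtain
\[
\cE_1(f)\le C\mu_1(f)^\theta(1+\|f\|_a^2).
\]
By \eqref{Ecut}, $1+\|f\|_a^2\lesssim_{\delta_1}\delta(f)$. Decreasing $\eps_1$ proves \eqref{concave}.

\smallskip\noindent\textbf{Step 2.} Suppose that $\mu_R(u)\le\eps_1$ on $[0,T]$. For $\rho\ge R$, \eqref{concave} and Proposition~\ref{modvir}(i) give
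\[
\tfrac{d^2}{dt^2}\cV_\rho(u)\le-c\,\delta(u)\le-c'\rho^{-2}\tfrac d{dt}\cV_\rho(u).
\]
Integrating twice, $\cV_\rho(u(t))\le\cV_\rho(u_0)+C\rho^2|\cM_\rho(u_0)|$. Therefore
\[
\mu_R(u(t))\le\mu_R(u_0)+C\delta(u_0)\mu_R(u_0)^{1/2}\qquad\text{on }[0,T].
\]
For large $R$, the right side is less than $\eps_1/2$. By continuity, $\mu_R(u(t))\le\eps_1$ for all $t\ge0$.

\smallskip\noindent\textbf{Step 3.} Fix such an $R$. The function $\cV_R(u(t))$ is nonnegative and strictly concave on $[0,\infty)$, so $\cM_R(u(t))>0$. Integrating \eqref{concave},
\[
c\int_t^\infty\delta(u)\le\cM_R(u(t))\lesssim R^2\delta(u(t)).
\]
Choose $t_n\to\infty$ with $\delta(u(t_n))\to0$. By Lemma~\ref{conc}, we may assume that $u(t_n)=\lambda_n^{-\frac{d-2}2}W(\cdot/\lambda_n)+o(1)$ with $W\in\cW$. By Step~1, $\omega_R(u(t_n))\le\kappa^2/2$ for large $n$, so $\lambda_n$ is bounded above. Since $\cV_R(u(t))$ is strictly increasing, $\lambda_n$ is bounded below. Thus a subsequence of $u(t_n)$ converges to a ground state, and Corollary~\ref{conv} applies.
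\end{proof}

\section{Special solutions and proofs of the main results}

\begin{prop}\label{exist}
For each $W\in\cW$ there are forward-global solutions $W^\pm$ in $\cK^\pm$, of energy $E_*$, that converge exponentially to $W$. They are radial if $W$ is.
\end{prop}

\begin{proof}
Take $M$ and $\eps_0$ from Proposition~\ref{mod2}. Choose a small $\eps\le\eps_0$ and a large $R$, so that $\omega_R$ is small on the ball $\mathcal B=\{\|f-W\|_a\le\eps\}$. By \eqref{Ksign} and Proposition~\ref{modvir},
\begin{equation}\label{ball}
\mp(8K+\cE_R)\ge c\,\delta\quad\text{and}\quad|\cM_R|\lesssim\delta\qquad\text{on }\mathcal B\cap\cK^\pm.
\end{equation}
We may also assume that data in $\mathcal B$ have a uniform lifespan and a uniform local $X$ bound.

Fix a sign, and solve \eqref{NLS} backward in time from $(1\pm\frac1n)W$. This function lies in $\cK^\pm$, has energy less than $E_*$, and has $\cM_R=0$ by Proposition~\ref{modvir}(i) applied to $W$. Because of the energy gap, $\delta$ is bounded below along the solution by a positive constant depending on $n$. By \eqref{ball}, the solution leaves $\mathcal B$ in finite time. Translating time, we obtain solutions $u_n:[0,T_n]\to\mathcal B$ with
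\[
\|u_n(0)-W\|_a=\eps,\qquad u_n(T_n)=(1\pm\tfrac1n)W.
\]
Integrating \eqref{ball} gives
\begin{equation}\label{sign}
c\int_t^{T_n}\delta(u_n)\le\pm\cM_R(u_n(t))\lesssim\delta(u_n(t)),
\end{equation}
so that $\int_t^{T_n}\delta(u_n)\lesssim e^{-ct}$. By Propositions~\ref{mod1} and~\ref{mod2},
\[
\|u_n(t)-W\|_a\lesssim\tfrac1n+M^2\int_t^{T_n}\delta(u_n)\lesssim\tfrac1n+e^{-ct}.
\]
As $\delta(u_n)\lesssim\|u_n-W\|_a$, the first inequality and Gronwall's lemma give $\eps\lesssim n^{-1}e^{CT_n}$. Thus $T_n\to\infty$.

By Proposition~\ref{LWP}(ii), a subsequence converges weakly at each time to a solution $u:[0,\infty)\to\mathcal B$ with $\|u(t)-W\|_a\lesssim e^{-ct}$. In particular, $E(u)=E_*$. The functional $v\mapsto\int|x|^{-b}|W|^\alpha|v|^2$ is weakly sequentially continuous, since its weight lies in $\mathcal C$. Proposition~\ref{mod2} therefore shows that $u(0)\ne W$. So $u$ is not stationary, and it lies in $\cK^+$ or in $\cK^-$.

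Since $\cM_R(u(t))\to0$, \eqref{ball} gives $\cM_R(u)>0$ in the first case and $\cM_R(u)<0$ in the second. But $\cM_R$ is weakly sequentially continuous, so $\pm\cM_R(u)\ge0$ by \eqref{sign}. Hence $u$ lies in $\cK^\pm$, and we set $W^\pm=u$. The construction preserves radial symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Existence is Proposition~\ref{exist}. Let $u\ne W$ be a solution that converges to $W$. It has energy $E_*$, is bounded for large times, and does not scatter forward. By Proposition~\ref{sub} or~\ref{super}, the convergence is exponential. The solutions $W^+$ and $W^-$ lie in disjoint invariant sets, so they are not time translates of each other. Proposition~\ref{uniq} shows that $u$ is a time translate of one of them.

The backward behavior of $W^-$ follows from Proposition~\ref{sub}. Suppose that $W^+$ is global and that its time reversal satisfies one of the three assumptions of Proposition~\ref{super}. Applying that proposition in both time directions gives $\cM_R(W^+(0))>0$ and $\cM_R(W^+(0))<0$ for large $R$, which is absurd. It remains to recall that $W$, and hence $W^+$, is radial when $a\le a_{FS}$.
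\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In case (ii), $G(u_0)=\kappa^2$, so $u_0\in\cW$.

In case (i), $u$ is global by Proposition~\ref{sub}. If it fails to scatter in some direction, we may assume after time reversal that this is the forward direction. Then $u$ converges to some $W\in\cW$, and it is a time translate of $W^-$ by Theorem~\ref{T1}.

In case (iii), suppose that the conclusion fails in some direction, say the forward one. Then $u$ satisfies the hypotheses of Proposition~\ref{super}, so it converges to some $W\in\cW$. By Theorem~\ref{T1} it is a time translate of $W^+$, contrary to assumption.
\end{proof}

\end{document}
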